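\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\SG{\mathfrak S}
\def\Sym{\mathbf{Sym}}
\def\Peak{\mathsf{Peak}}
\def\U{\mathsf U}
\def\D{\mathsf D}
\def\LL{\mathsf L}
\def\one{\mathbf 1}
\def\h{\mathfrak h}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\NN{\mathcal N}
\def\QQ{\mathcal Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Heisenberg categories at $q=0$]{The quasi-Heisenberg algebra and Heisenberg categories at $q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the towers of $0$-Hecke and $0$-Hecke-Clifford algebras, we define two Heisenberg categories by generators and relations, and determine their morphisms and their indecomposable objects. Our main result realizes the quasi-Heisenberg algebra of Savage and Yacobi, and its peak analogue, as Grothendieck rings of monoidal categories.
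\end{abstract}

\maketitle

\section{Introduction}

Induction and restriction for the symmetric groups act on symmetric functions through the Heisenberg algebra. Khovanov \cite{Kh} described these functors by a monoidal category, and conjectured that its Karoubi envelope has the Heisenberg algebra itself as Grothendieck ring. This was proved by Brundan, Savage and Webster \cite{BSW}. There are similar categories for the Hecke algebras at an invertible parameter $q$ \cite{LS,BSW2}, and for the Sergeev algebras \cite{CS}. See also \cite{GG} for a general construction in the semisimple case.

At $q=0$, symmetric functions are replaced by the dual Hopf algebras $QSym$ and $\Sym$ of quasi-symmetric and noncommutative symmetric functions \cite{KT}. Their Heisenberg double is the \emph{quasi-Heisenberg algebra} of Savage and Yacobi \cite{SY}, who showed that its Fock representation is afforded by induction and restriction of $0$-Hecke modules. The $0$-Hecke-Clifford algebras play the same part for Stembridge's peak algebra \cite{St,BHT}, and the corresponding double has been studied by Li \cite{Li}. These results categorify a representation. Is the algebra itself the Grothendieck ring of a monoidal category? As far as we know, this question has remained open, and no category given by generators and relations was available at $q=0$.

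We show that the answer is yes. It holds over $\Z$ for the quasi-Heisenberg algebra, and over $\Z[\frac12]$ in the peak case. The categories of \cite{Kh,LS,CS} make induction both left and right adjoint to restriction. We keep only the first adjunction and, following Rouquier \cite{Ro} and Brundan \cite{Br}, we invert the Mackey map. No dots or bubbles then appear, and the morphism spaces are finite dimensional.

The two doubles are recalled in Section 2. In Section 3 we introduce a category of sequences of bimodules, in which all the calculations take place. The presentation is established in Section 4. Section 5 contains the computation of the Grothendieck rings (Theorems \ref{thm.proj} and \ref{thm.main}), and a categorical form of the Stone--von Neumann theorem of \cite{SY}.

\section{The Heisenberg doubles at $q=0$}

The $0$-Hecke algebra $H_n(0)$ is the $\C$-algebra with generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to $T_i^2=-T_i$. The superalgebra $HCl_n(0)$ is obtained by adjoining odd anticommuting elements $c_1,\dots,c_n$ of square $-1$, with
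\begin{equation}\label{cross}
T_ic_i=c_{i+1}T_i,\qquad (T_i+1)c_{i+1}=c_i(T_i+1),\qquad T_ic_j=c_jT_i\quad(j\ne i,i+1).
\end{equation}
We treat both towers at once and denote either of them by $A_n$. Let $R_n$ be $\C$ in the first case, and the Clifford algebra on the $c_i$ in the second. Then $A_n$ is a free left $R_n$-module with basis $(T_w)_{w\in\SG_n}$ \cite[Sec.~5.1]{BHT}, and Eq.~(\ref{cross}) gives, by induction on the length of $w$,
\begin{equation}\label{triang}
T_wc_i\in c_{w(i)}T_w+\sum_{u<w}R_nT_u\,,
\end{equation}
where $<$ is the Bruhat order. For $h\in A_b$, let $h^{[a]}\in A_{a+b}$ be obtained by adding $a$ to all the indices. This embeds $A_a\otimes A_b$ in $A_{a+b}$. By Eq.~(\ref{triang}), the latter is free over the former on either side, with a basis indexed by the shortest coset representatives. We write $M\circ N$ for the module induced from the outer product $M\boxtimes N$.

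All modules are finite dimensional. In the Clifford case we use the conventions of \cite{BE}: modules are supermodules, morphism spaces are superspaces, and categories are closed under the parity shift $\Pi$. The signs given by the Koszul rule are left implicit. Exact sequences and direct sum decompositions are even, and we impose $[\Pi X]=[X]$ in Grothendieck groups. All Grothendieck groups are taken with coefficients in $\Z$ for $H_n(0)$, and in $\Z[\frac12]$ for $HCl_n(0)$.

The reason for inverting $2$ is the following. If $M$ and $N$ are indecomposable, the semisimple quotient of $\End(M\boxtimes N)=\End(M)\otimes\End(N)$ is $\C$ in the first case. In the second, it is a Clifford algebra on at most two generators, and the one on two generators is $\End(\C^{1|1})$. Hence we have:

\begin{lemma}\label{lem.half}
If $M$ and $N$ are indecomposable, then $M\boxtimes N$ is either indecomposable or, in the Clifford case only, of the form $V\oplus\Pi V$ with $V$ indecomposable. \qed
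\end{lemma}

Let $G$ be the direct sum of the Grothendieck groups of left $A_n$-modules. It is a Hopf algebra under induction and restriction. For $H_n(0)$, the simple modules $S_I$ are one dimensional and are indexed by compositions, and $[S_I]\mapsto F_I$ identifies $G$ with $QSym$ \cite{KT}. For $HCl_n(0)$, a theorem of Bergeron, Hivert and Thibon \cite{BHT} states that restriction to $H_n(0)$ identifies $G$ with the peak algebra $\Peak$. The simple supermodules are sent to Stembridge's functions $\Theta_P$, up to powers of $2$.

Let $K$ be defined in the same way from projective \emph{right} modules. The pairing $\langle [P],[M]\rangle=\dim P\otimes_{A_n}M$ is perfect and exchanges induction with restriction. Thus $K$ is the graded dual of $G$, that is, $\Sym$ or $\Peak^*$. For $p\in K$ and $f\in G$, put $p^\perp f=\sum\langle p,f_{(1)}\rangle f_{(2)}$. The \emph{Heisenberg double} $\h$ is $G\otimes K$ with the product
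\begin{equation}\label{double}
(f\otimes p)(g\otimes p')=\sum f\cdot(p_{(1)}^\perp g)\otimes p'p_{(2)}\,.
\end{equation}
For $H_n(0)$ this is the quasi-Heisenberg algebra. (Pairing $p$ with $f_{(2)}$ instead gives an isomorphic ring, by reversal of compositions.) It acts on $G$, the element $f\otimes p$ acting as $g\mapsto f\cdot p^\perp g$. This is the Fock representation.

\begin{lemma}[\cite{SY}]\label{lem.fock}
The Fock representation is faithful.
\end{lemma}

Indeed, write a nonzero element as $\sum f_i\otimes p_i$, where $(p_i)$ is a homogeneous basis of $K$, and choose $p_i$ of least degree with $f_i\neq0$. The element of $G$ dual to $p_i$ is then sent to $f_i$.

\section{Stable bimodules}

Natural transformations between induction and restriction functors can be rescaled independently in each degree $n$. We rule this out by linking consecutive degrees, in the manner of the FI-modules of \cite{CEF}.

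\subsection{Definition}

A \emph{stable bimodule} $X$ is a family $(X_{m,n})_{m,n\ge0}$ of $(A_m,A_n)$-bimodules, which vanish unless $m-n$ lies in some finite set, together with even $(A_m,A_n)$-linear maps $\iota\colon X_{m,n}\to X_{m+1,n+1}$ such that
\begin{equation}\label{stable}
h^{[m]}\,\iota^r(x)=\iota^r(x)\,h^{[n]}\qquad\text{for all $x\in X_{m,n}$ and $h\in A_r$.}
\end{equation}
Morphisms are the families of bimodule maps which commute with $\iota$. We obtain an abelian category $\BB$. It is monoidal for the product
\begin{equation}
(XY)_{l,n}=\bigoplus_m X_{l,m}\otimes_{A_m}Y_{m,n}\,,\qquad \iota(x\otimes y)=\iota x\otimes\iota y\,,
\end{equation}
with unit $\one$ given by $\one_{n,n}=A_n$. It acts on the sum of the categories of left $A_n$-modules by $N\mapsto\bigoplus_mX_{m,n}\otimes_{A_n}N$.

\subsection{Free objects}

For an $(A_a,A_b)$-bimodule $V$, set
\begin{equation}\label{free}
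\LL(V)_{a+r,b+r}=A_{a+r}\otimes_{A_a\otimes A_r}(V\boxtimes A_r)\otimes_{A_b\otimes A_r}A_{b+r}\qquad(r\ge0),
\end{equation}
the other components being zero. This space is spanned by the elements $[u,v,u']=u\otimes(v\otimes1)\otimes u'$. They are balanced over $A_a$ and $A_b$, and satisfy $[uh^{[a]},v,u']=[u,v,h^{[b]}u']$ for $h\in A_r$. The inclusions $A_n\subset A_{n+1}$ define $\iota$, and the last relation gives Eq.~(\ref{stable}). We say that $\LL(V)$ is \emph{free of degree $a$}.

A bimodule map $f\colon V\to X_{a,b}$ has a unique extension to $\LL(V)$, namely $[u,v,u']\mapsto u\,\iota^r(f(v))\,u'$. Therefore
\begin{equation}\label{adj}
\Hom_\BB(\LL(V),X)=\Hom_{(A_a,A_b)}(V,X_{a,b})\,.
\end{equation}
In particular, $\LL$ is fully faithful on $(A_a,A_b)$-bimodules, so that the summands of $\LL(V)$ are the $\LL(V')$ with $V'$ a summand of $V$. It sends projective bimodules to projective objects of $\BB$. It is also exact, since the outer factors in Eq.~(\ref{free}) are free.

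For a left $A_a$-module $M$ and a right $A_b$-module $P$, regarded as bimodules over $A_0=\C$ on the other side, we put $\U_M=\LL(M)$ and $\D_P=\LL(P)$. Their components are $A_{a+r}\otimes_{A_a}M$ and $P\otimes_{A_b}A_{b+r}$. They act by $N\mapsto M\circ N$ and $N\mapsto P\otimes_{A_b}N$. Associativity of the tensor product gives
\begin{equation}\label{easy}
\U_M\U_N\simeq\U_{M\circ N}\,,\qquad \D_P\D_Q\simeq\D_{Q\circ P}\,,\qquad \U_M\D_P\simeq\LL(M\boxtimes P)\,.
\end{equation}

\subsection{The Mackey filtration}

The remaining product is described by the usual double coset argument. What we need is its compatibility with $\iota$. For $j\le\min(a,b)$, we regard $P\otimes_{A_j}M$ as an $(A_{a-j},A_{b-j})$-bimodule, through the shift $h\mapsto h^{[j]}$ on both factors.

\begin{proposition}\label{prop.mackey}
Let $M$ be a left $A_a$-module and $P$ a projective right $A_b$-module. Then $X=\D_P\U_M$ has a filtration $X=X^0\supset X^1\supset\cdots\supset X^{\min(a,b)+1}=0$ in $\BB$, with
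\begin{equation}
X^j/X^{j+1}\simeq\LL(P\otimes_{A_j}M)\,.
\end{equation}
For $H_n(0)$ this filtration splits.
\end{proposition}

\begin{proof}
The components of $X$ are $X_{l,k}=P\otimes_{A_b}A_n\otimes_{A_a}M$, where $n=b+l=a+k$. The double cosets of $\SG_b\times\SG_l$ and $\SG_a\times\SG_k$ in $\SG_n$ are the level sets of
\[
j(w)=\big|\{i\le a \mid w(i)\le b\}\big|\,,
\]
and $u\le w$ implies $j(u)\ge j(w)$. Hence, by Eq.~(\ref{triang}), the sum $A_n^j$ of the $R_nT_w$ with $j(w)\ge j$ is an $(A_b\otimes A_l,A_a\otimes A_k)$-subbimodule of $A_n$. Clearly $A_n^j\subset A_{n+1}^j$.

The value $j$ occurs if and only if $r=n-a-b+j\ge0$. The shortest element $w_j$ of the double coset then exchanges the two middle blocks of the composition $(j,a-j,b-j,r)$. It lies in $\SG_{a+b-j}$ and does not depend on $n$. Let
\[
B=A_j\otimes A_{a-j}\otimes A_{b-j}\otimes A_r\,.
\]
Embed it in $A_a\otimes A_k$ in this order, and in $A_b\otimes A_l$ after exchanging the two middle factors. We claim that $x\otimes y\mapsto xT_{w_j}y$ is an isomorphism
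\begin{equation}\label{coset}
(A_b\otimes A_l)\otimes_B(A_a\otimes A_k)\longrightarrow A_n^j/A_n^{j+1}\,.
\end{equation}
If $i$ and $i+1$ lie in the same block, then $T_{w_j}T_i=T_{w_j(i)}T_{w_j}$. Also $T_{w_j}c_i\equiv c_{w_j(i)}T_{w_j}$ modulo $A_n^{j+1}$, by Eq.~(\ref{triang}) and the minimality of $w_j$. So the map is well defined. It is onto, because each element of the double coset is a product $uw_jv$ in which the lengths add. Finally, both sides have dimension
\[
\dim R_n\cdot\frac{b!\,l!\,a!\,k!}{j!\,(a-j)!\,(b-j)!\,r!}\,.
\]

By Eq.~(\ref{coset}), the quotients $A_n^j/A_n^{j+1}$ are free right $A_a$-modules. As $P$ is projective, the spaces $X^j_{l,k}=P\otimes_{A_b}A_n^j\otimes_{A_a}M$ therefore form a filtration of $X$, with quotients
\[
(P\boxtimes A_l)\otimes_B(M\boxtimes A_k)\,.
\]
The four factors of $B$ join respectively $P$ to $M$, $A_l$ to $M$, $P$ to $A_k$, and $A_l$ to $A_k$. Thus the quotient is $\LL(P\otimes_{A_j}M)_{l,k}$, the isomorphism being
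\[
[u,p\otimes m,u']\longmapsto p\otimes u^{[b]}\,T_{w_j}\,u'^{[a]}\otimes m\,.
\]
This formula does not involve $n$, so it commutes with $\iota$. For $H_n(0)$, each double coset spans a subbimodule by itself, which gives the splitting.
\end{proof}

\section{Generators and relations}

\subsection{The category $\FF$}

Let $\FF$ be the $\C$-linear additive strict monoidal category generated by two objects $\U$, $\D$ and by the following data.

\begin{enumerate}
\item Right actions of $A_n$ on $\U^n$, such that $A_a\otimes A_b$ acts factorwise on $\U^a\U^b$. For $H_n(0)$, this is a single morphism $T\colon\U^2\to\U^2$ which satisfies $T^2=-T$ and the braid relation. For $HCl_n(0)$ there is also an odd endomorphism $c$ of $\U$, subject to the relations of $A_1$ and $A_2$.
\item Morphisms $\eta\colon\one\to\D\U$ and $\varepsilon\colon\U\D\to\one$, with $(\varepsilon\U)(\U\eta)=1_\U$ and $(\D\varepsilon)(\eta\D)=1_\D$.
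\item A two-sided inverse of the Mackey map
\begin{equation}\label{mu}
\mu\colon\ \U\D\oplus(A_1\otimes\one)\longrightarrow\D\U\,.
\end{equation}
Its first component is $(\D\U\varepsilon)(\D T\D)(\eta\U\D)$. Its component on $h\otimes\one$ is $(\D h)\eta$.
\end{enumerate}

We denote by $\QQ$ the Karoubi envelope of $\FF$. Nesting $r$ copies of $\varepsilon$ gives the counit $\varepsilon_r\colon\U^r\D^r\to\one$ of an adjunction. This adjunction carries the right action of $A_r$ on $\U^r$ to a left action on $\D^r$, characterized by
\begin{equation}\label{mate}
\varepsilon_r\,(h\D^r)=\varepsilon_r\,(\U^rh)\qquad(h\in A_r).
\end{equation}
By repeated use of $\mu$, each object of $\FF$ is isomorphic to a direct sum of \emph{normal words} $\U^a\D^b$, up to parity shifts.

The same data are present in $\BB$. Take $\U=\U_{A_1}$ and $\D=\D_{A_1}$, and let $A_n$ act on $\U^n=\U_{A_n}$ by right multiplication. In degree $n$, let $\varepsilon$ be the multiplication $A_n\otimes_{A_{n-1}}A_n\to A_n$, and let $\eta$ be the shift $A_n\to A_{1+n}$. These are the counit and the unit of Frobenius reciprocity, and they commute with $\iota$. The first component of $\mu$ is $u\otimes v\mapsto u^{[1]}T_1v^{[1]}$. In the notation of Proposition~\ref{prop.mackey} with $M=P=A_1$, it induces an isomorphism onto $X^0/X^1$, while the second component is an isomorphism onto $X^1$. So $\mu$ is invertible in $\BB$, and we obtain a monoidal functor $\rho\colon\FF\to\BB$.

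\subsection{Morphisms}

For $u\in A_a$, $v\in A_b$ and $0\le r\le\min(a,b)$, define
\begin{equation}\label{basic}
\gamma_r(u,v)=(\U^{a-r}\varepsilon_r\D^{b-r})\,(u\D^b)\,(\U^av)\colon\ \U^a\D^b\longrightarrow\U^{a-r}\D^{b-r}\,.
\end{equation}
This makes sense both in $\FF$ and in $\BB$. By Eq.~(\ref{mate}), it depends only on $u\otimes v\in A_a\otimes_{A_r}A_b$, where $A_r$ is placed on the last $r$ indices of each factor. The interchange law gives, in both categories,
\begin{equation}\label{compose}
\gamma_s(u',v')\,\gamma_r(u,v)=\gamma_{r+s}(uu',v'v)\,,\qquad \U\gamma_r(u,v)=\gamma_r(u^{[1]},v)\,.
\end{equation}

\begin{theorem}\label{thm.pres}
The functor $\rho$ is fully faithful. The map $\gamma_r$ is an isomorphism
\begin{equation}
A_a\otimes_{A_r}A_b\ \simeq\ \Hom_\FF(\U^a\D^b,\U^{a-r}\D^{b-r})\,,
\end{equation}
and there are no other nonzero morphisms between normal words.
\end{theorem}

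\begin{proof}
In $\BB$ we have $\U^a\D^b=\LL(A_a\boxtimes A_b)$. So Eq.~(\ref{adj}) identifies the morphisms from $\U^a\D^b$ to $\U^{a'}\D^{b'}$ with the component $(\U^{a'}\D^{b'})_{a,b}$. This is zero unless $a-a'=b-b'=r\ge0$, in which case it is $A_a\otimes_{A_r}A_b$, and $\gamma_r(u,v)$ corresponds to $u\otimes v$. The description of the morphisms therefore holds in $\BB$, and $\rho$ is full.

To see that $\rho$ is faithful, we construct a left inverse up to isomorphism. The method is the one used for morphisms of categorical actions in \cite{CR,Ro}. Let $\NN\subset\BB$ be the full subcategory of objects isomorphic to sums of normal words. It is stable under left multiplication by $\U$ and by $\D$. By Eq.~(\ref{compose}), sending $\gamma_r(u,v)$ to $\gamma_r(u,v)$ defines an additive functor $\Phi\colon\NN\to\FF$. Moreover, we have a natural identification $\Phi(\U X)=\U\Phi(X)$, which is compatible with the action of $A_n$ on the first factor of $\U^nX$.

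Let $\beta_X\colon\Phi(\D X)\to\D\Phi(X)$ correspond by adjunction to $\Phi(\varepsilon X)\colon\U\Phi(\D X)\to\Phi(X)$. It is natural in $X$, and the relations between $\eta$ and $\varepsilon$ give
\begin{equation}\label{beta}
(\varepsilon\Phi(X))(\U\beta_X)=\Phi(\varepsilon X)\,,\qquad \beta_{\U X}\,\Phi(\eta X)=\eta\Phi(X)\,.
\end{equation}
By iteration we get a natural map $\beta^W_X\colon\Phi(WX)\to W\Phi(X)$ for each word $W$, and hence for each object $W$ of $\FF$. Consider the morphisms $f\colon W\to W'$ of $\FF$ such that
\begin{equation}\label{square}
\beta^{W'}_X\,\Phi(\rho(f)X)=(f\Phi(X))\,\beta^W_X\qquad\text{for all $X\in\NN$.}
\end{equation}
They include $T$ and $c$, and also $\eta$ and $\varepsilon$ by Eq.~(\ref{beta}). They are closed under linear combinations, composition and the monoidal product, so they include $\mu$. Eq.~(\ref{square}) for $\mu$ implies it for $\mu^{-1}$. Hence it holds for every $f$.

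Now $\beta_X$ is the identity for $X=\D^b$. Furthermore, Eq.~(\ref{square}) for $\mu$ reads
\[
\beta_{\U X}\,\Phi(\mu X)=(\mu\Phi(X))\,(\U\beta_X\oplus1)\,,
\]
so $\beta_{\U X}$ is invertible whenever $\beta_X$ is. It follows that $\beta_X$ is invertible for all normal words, and thus that all the $\beta^W_X$ are invertible. Taking $X=\one$ in Eq.~(\ref{square}), we see that $\Phi\rho$ is isomorphic to the identity of $\FF$.
\end{proof}

In particular $\Hom_\FF(\one,\U\D)=0$, so that $\D$ is not left adjoint to $\U$.

\section{Grothendieck rings}

\subsection{The Karoubi envelope}

Let $K'$ be the sum of the Grothendieck groups of projective left $A_n$-modules. The functors $P\otimes_{A_b}-$ preserve projectives when $P$ is projective, so the operators $p^\perp$ act on $K'$ as well.

By Theorem~\ref{thm.pres}, $\QQ$ is equivalent to the category of summands of sums of normal words in $\BB$. If $V$ is an indecomposable projective bimodule, the even endomorphisms of $\LL(V)$ form a local ring, by Eq.~(\ref{adj}). Also, $V$ is recovered from $\LL(V)$ as its lowest nonzero component. So the objects of $\QQ$ are, in a unique way, sums of such $\LL(V)$. By Lemma~\ref{lem.half}, the split Grothendieck group of $\QQ$ is then $K'\otimes K$.

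When $M$ is projective, so are the bimodules $P\otimes_{A_j}M$, and the filtration of Proposition~\ref{prop.mackey} splits. Decomposing the restriction of $P$ to $A_j\otimes A_{b-j}$, we see that the classes of these bimodules add up to $\sum p_{(1)}^\perp[M]\otimes p_{(2)}$, where $p=[P]$. Together with Eq.~(\ref{easy}), this gives the following.

\begin{theorem}\label{thm.proj}
The category $\QQ$ is Krull--Schmidt. Its split Grothendieck ring is $K'\otimes K$, with the product given by Eq.~(\ref{double}). For $H_n(0)$, its indecomposable objects are the $\U_M\D_P$ with $M$ and $P$ indecomposable projective, and they are indexed by the pairs of compositions. \qed
\end{theorem}

\subsection{The Heisenberg double}

To pass from $K'$ to $G$ we have to admit arbitrary left modules, while staying projective on the right. Call an $(A_a,A_b)$-bimodule \emph{admissible} if it is a summand of a finite direct sum of bimodules $M\boxtimes P$, with $P$ projective. Let $\HH$ be the full subcategory of $\BB$ whose objects have a finite filtration with quotients $\LL(V)$, $V$ admissible. It contains $\QQ$ and is closed under extensions, so it is an exact category.

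\begin{lemma}\label{lem.monoidal}
The category $\HH$ is a monoidal subcategory of $\BB$. Its product, and its action on modules, are exact in each variable.
\end{lemma}

\begin{proof}
The right $A_r$-module $A_{a+r}\otimes_{A_a}M$ is free. Hence each nonzero component of $\U_M\D_P$ is, as a right module, a sum of copies of $P\otimes_{A_b}A_{b+r}$. It follows that the components of any $X\in\HH$ are projective right modules, and that tensoring with $X$ on the left is exact. For the same reason, a short exact sequence in $\HH$ splits in each component as a sequence of right modules. So it stays exact when tensored on the right with a module or with an object of $\BB$.

It remains to show that $\LL(V)\LL(V')\in\HH$ for admissible $V$ and $V'$. Suppose first that $V=M\boxtimes P$ and $V'=N\boxtimes Q$, where $M$, $N$, $P$ are modules over $A_e$, $A_a$, $A_b$. The product is $Y=\U_M(\D_P\U_N)\D_Q$. Put $V_j=P\otimes_{A_j}N$. Since $P$ is a summand of a free $A_j\otimes A_{b-j}$-module, $V_j$ is a summand of a sum of copies of $N\boxtimes A_{b-j}$, with $N$ restricted to $A_{a-j}$. So $V_j$ is admissible. By Proposition~\ref{prop.mackey} and the exactness just proved, $Y$ has a filtration $(Y^j)$ with quotients $\U_M\LL(V_j)\D_Q$. By Eqs.~(\ref{adj}) and (\ref{easy}), this quotient is free of degree $e+a-j$ on an admissible bimodule.

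In general, $\LL(V)\LL(V')$ is a summand of a finite direct sum $Y$ of such products, all with the same $e$, $a$, $b$. Observe that $Y^j$ is generated by its components $Y^j_{m,n}$ with $m\le e+a-j$, and that $Y/Y^j$ vanishes in this range. Thus $Y^j$ is the subobject of $Y$ generated by the $Y_{m,n}$ with $m\le e+a-j$, and every endomorphism of $Y$ preserves it. A summand of $Y$ therefore inherits a filtration whose quotients are summands of the $Y^j/Y^{j+1}$. These are again free on admissible bimodules.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm.main}
There is an isomorphism of rings
\begin{equation}
\begin{array}{rccc}
\kappa\colon&\h&\longrightarrow&K_0(\HH)\\[1mm]
&[M]\otimes[P]&\longmapsto&[\U_M\D_P]\,,
\end{array}
\end{equation}
under which the action of $\HH$ on modules induces the Fock representation. Thus, for $H_n(0)$, the Grothendieck ring of $\HH$ is the quasi-Heisenberg algebra over $\Z$. For $HCl_n(0)$, it is the Heisenberg double of the peak algebra over $\Z[\frac12]$.
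\end{theorem}

\begin{proof}
Since $\LL$ is exact, the class of $\U_M\D_P=\LL(M\boxtimes P)$ is additive on short exact sequences in $M$, and on direct sums in $P$. So $\kappa$ is a well defined linear map. The group $K_0(\HH)$ is spanned by the $[\LL(V)]$ with $V$ admissible and indecomposable. By the Krull--Schmidt theorem and Lemma~\ref{lem.half}, either $V$ or $V\oplus\Pi V$ is of the form $M\boxtimes P$, the second alternative occurring only in the Clifford case. Hence $\kappa$ is onto.

By Lemma~\ref{lem.monoidal}, $K_0(\HH)$ is a ring, and the action on modules gives a ring homomorphism $\alpha\colon K_0(\HH)\to\End(G)$. The class of $\U_M\D_P$ acts by $g\mapsto[M]\cdot[P]^\perp g$. So $\alpha\kappa$ is the Fock representation, which is injective by Lemma~\ref{lem.fock}. Therefore $\kappa$ is bijective and $\alpha$ is injective. As $\alpha$ and $\alpha\kappa$ are ring homomorphisms, so is $\kappa$.
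\end{proof}

The inclusion of $\QQ$ in $\HH$ induces the Cartan map $K'\to G$ on the first tensor factor. Its image is the projective Heisenberg double of \cite{SY}.

We do not claim that $\HH$ is closed under summands. For $H_n(0)$, however, the Mackey filtration splits, so that the finite direct sums of objects $\U_M\D_P$ already form a Krull--Schmidt monoidal subcategory. The proof above shows that the classes of its objects, modulo the short exact sequences between them, also form the ring $\h$.

\subsection{Lowest weight actions}

Savage and Yacobi \cite{SY} prove a Stone--von Neumann theorem, which describes the $\h$-modules generated by lowest weight vectors in terms of the Fock representation. Here is a categorical counterpart. Let $\CC$ be a $\C$-linear abelian category with exact endofunctors $\U$, $\D$, endowed with the data (1)--(3) of Section 4.1. Let $\CC_n$ be the Serre subcategory of objects killed by $\D^{n+1}$. Let $A_n\text{-}\CC_0$ be the category of objects of $\CC_0$ equipped with a left action of $A_n$.

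\begin{corollary}
The functor $\D^n$ induces an equivalence $\CC_n/\CC_{n-1}\simeq A_n\text{-}\CC_0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.pres}, Proposition~\ref{prop.mackey} for free modules $M$ and $P$ gives direct sum decompositions in $\FF$, and hence for functors on $\CC$. First, $\D^{n+1}\U^n$ is a sum of words ending in $\D$. Second, the map $A_n\otimes\one\to\D^n\U^n$ defined by the unit and the action of $A_n$ is split injective, and its cokernel is a sum of such words. Thus, for $v\in\CC_0$, we have $\U^nv\in\CC_n$ and $\D^n\U^nv\simeq A_n\otimes v$.

The functor $\D^n\colon\CC_n\to A_n\text{-}\CC_0$ is exact, with kernel $\CC_{n-1}$. It has a left adjoint $L$, which sends $v$ to the coequalizer of the two maps $A_n\otimes\U^nv\to\U^nv$ given by the actions on $\U^n$ and on $v$. By exactness, $\D^nL(v)\simeq A_n\otimes_{A_n}v$, so the unit $v\to\D^nL(v)$ is invertible. The counit $L\D^nY\to Y$ then becomes invertible after applying $\D^n$. Its kernel and cokernel therefore lie in $\CC_{n-1}$, and $L$ induces the inverse equivalence.
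\end{proof}

For $H_n(0)$, suppose that each object of $\CC$ has finite length and is killed by a power of $\D$. The simple objects of $\CC$ are then indexed by the pairs formed by a composition and a simple object of $\CC_0$.

\subsection{Examples}

Let us take $A_n=H_n(0)$. By Theorem~\ref{thm.pres},
\begin{equation}
\dim\Hom_\FF(\U^a\D^b,\U^{a-r}\D^{b-r})=\frac{a!\,b!}{r!}\,.
\end{equation}
Write $\U_I$ for $\U_{S_I}$, where $T_i$ acts on $S_I$ by $-1$ if $i$ is a descent of $I$, and by $0$ otherwise. Write $\D_b$ for $\D_P$, where $P$ is the one dimensional projective module killed by all the $T_i$. For $I=(i_1,\dots,i_s)$, the space $P\otimes_{A_j}S_I$ is nonzero exactly when $j\le i_1$. Proposition~\ref{prop.mackey} then becomes
\begin{equation}
\D_b\,\U_I\ \simeq\bigoplus_{j=0}^{\min(b,i_1)}\U_{(i_1-j,i_2,\dots,i_s)}\,\D_{b-j}\,,
\end{equation}
where a zero part is to be erased. Finally, $\U_{(1)}\U_{(2)}$ and $\U_{(2)}\U_{(1)}$ both lie in $\QQ$. They are not isomorphic, since their classes in $K'=\Sym$ are the distinct products $S^{(1,2)}$ and $S^{(2,1)}$. In $K_0(\HH)$, both have the class $F_3+F_{21}+F_{12}$.

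\end{document}
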